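\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
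\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lattices of shift-invariant subspaces]
{Weighted Hardy spaces: lattices of shift-invariant subspaces, their isomorphisms and recovery of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all order isomorphisms between the invariant-subspace lattices of two shifts of Bergman type: each is induced by an isometry of the hyperbolic disk and a closed intertwining operator. It follows that two such shifts on weighted Hardy spaces have isomorphic lattices only when they are similar. It also follows that the automorphism group of the lattice of the Bergman shift is the isometry group of the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

Beurling's theorem identifies the nonzero shift-invariant subspaces of the Hardy space $H^2$ with the inner functions, ordered by divisibility. This ordered set retains little of the function theory from which it came. For example, interchanging two points of the unit disk $\D$ in all Blaschke products is an automorphism of it.

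The search for a corresponding theory in Bergman spaces has gone in two directions. One is to represent individual invariant subspaces. Here we have the wandering-subspace theorem of Aleman--Richter--Sundberg \cite{ARS} and its extension by Shimorin \cite{Sh}, shown to be sharp by Lin--Xu--Yu \cite{LXY}. Ball and Bolotnikov \cite{BB} obtained Beurling--Lax theorems for a large class of weighted Hardy spaces, and matched the invariant subspaces with models of $\beta$-hypercontractions.

The other direction is to study the lattice as a whole, and here the results have mostly displayed its size. By Apostol--Bercovici--Foias--Pearcy \cite{ABFP}, the lattice $\Lat A$ of invariant subspaces of any operator $A$ on a separable Hilbert space occurs as an interval in the lattice of each weighted Bergman shift. After the negative solution of the invariant subspace problem \cite{Cl} (see \cite{Tao}), even a two-element interval may have an infinite-dimensional quotient \cite{CCFH}. In particular each of these lattices contains all the others as intervals, and one may ask whether they depend on the weight at all. We show that the order relation alone determines the conformal structure of the disk, the linear structure of the space and, up to equivalence, the weight.

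Our setting is as follows. A contraction $T$ on a separable Hilbert space $H\ne0$ is a \emph{shift of Bergman type} if $T^n\to0$ strongly, $T-\lambda$ is bounded below for each $\lambda\in\D$, and $\bigcap_{\lambda\in\D}(T-\lambda)H=0$. These properties pass to nonzero invariant subspaces. The main examples are the operators $S_\beta$ of multiplication by $z$ on
$$
H^2_\beta(\cY)=\Big\{\sum_{n\ge0}f_nz^n:\ \sum_{n\ge0}\beta_n\|f_n\|_\cY^2<\infty\Big\},
$$
where $\cY\ne0$ is a separable Hilbert space and the positive weight $\beta$ satisfies
\begin{equation}\label{weight}
\beta_n\downarrow0,\qquad \beta_n^{1/n}\to1,\qquad S_\beta-\lambda\ \text{ is bounded below for }\lambda\in\D .
\end{equation}
This covers the Bergman spaces of $\D$ with radial weights, and all weights admitted in \cite{BB} except those equivalent to a constant (Remark \ref{R:wiener}).

Let $\Isom\D$ be the group of conformal and anticonformal bijections of $\D$. For conformal $\phi$ put $T^\phi=\phi(T)$. If $\phi(\lambda)=\psi(\bar\lambda)$ with $\psi$ conformal, put $T^\phi=\psi(\overline T)$, where $\overline T$ is $T$ acting on the conjugate Hilbert space. Then $T^\phi$ is of Bergman type and $\Lat T^\phi=\Lat T$. Another source of lattice isomorphisms is the following.

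\begin{definition}
Let $T$ on $H$ and $T'$ on $H'$ be shifts of Bergman type. A \emph{local pseudosimilarity} from $T$ to $T'$ is a closed injective linear operator $Z$ from $H$ to $H'$, with graph invariant under $T\oplus T'$, such that the ideals
$$
\{h\in H^\infty:\ h(T)f\in\dom Z\},\qquad \{h\in H^\infty:\ h(T')g\in\Ran Z\}
$$
are weak-$*$ dense in $H^\infty$ for all $f\in H$ and $g\in H'$.
\end{definition}

Our main result (Theorem \ref{T:main}) is that there are no further sources: \emph{the lattice isomorphisms of $\Lat T$ onto $\Lat T'$ are exactly the maps $M\mapsto\overline{Z(M\cap\dom Z)}$, where $Z$ is a local pseudosimilarity from some $T^\phi$ to $T'$.} No continuity is assumed. For weights satisfying \eqref{weight} we deduce that \emph{the lattices of $H^2_\beta(\cY)$ and $H^2_\gamma(\cY')$ are isomorphic if and only if $\beta_n\asymp\gamma_n$ and $\dim\cY=\dim\cY'$} (Theorem \ref{T:weights}). We also find that \emph{the automorphism group of the lattice of $H^2_\beta=H^2_\beta(\C)$ is $\Isom\D$ if $\inf\beta_{2n}/\beta_n>0$, and is $O(2)$ otherwise} (Theorem \ref{T:aut}).

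The closest earlier work known to us is that of Conway and Gillespie \cite{CG1,CG2}, who asked whether an operator is determined by its lattice and treated selfadjoint operators and isometries. Pseudosimilarity, given by bounded intertwiners whose products are outer functions of the operators, is a known sufficient condition for isomorphism of lattices; see Kapustin--Lipin \cite{KL} and Gamal' \cite{Ga}. Our definition is modeled on it. Mori \cite{Mo} described lattice isomorphisms in the different setting of von Neumann algebras. For Bergman spaces, it is known that distinct invariant subspaces are not unitarily equivalent \cite{Ri} and that zero sets depend on the weight \cite{Ho,LZ}; these results concern subspaces as concrete sets of functions. We borrow two methods. One is the approximation technique of S.~Brown \cite{Br} as developed in \cite{BFP}. The other is the classical proof of the fundamental theorem of projective geometry \cite{Ar}.

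Section 2 constructs vectors in general position. In Section 3 a lattice isomorphism is converted into a family of holomorphic bundle maps. Section 4 shows that these maps send vectors to vectors up to bounded denominators. Section 5 removes the singular inner factors from the denominators and proves the main theorem. Section 6 returns to weighted Hardy spaces.

\section{Thin subspaces and equations in the predual}

Let $T$ be a shift of Bergman type on $H$. The eigenvectors of $T^*$ span $H$, so $T$ and its compressions to semi-invariant subspaces are of class $C_{00}$. The letters $K,L,M,N,P,R$ denote invariant subspaces, and $[x_1,x_2,\dots]$ is the invariant subspace generated by the $x_i$. We write $hx$ for $h(T)x$.

The predual $\cP$ of $H^\infty$ contains the evaluations $\ev_\lambda$ and the functionals $x\otimes y\colon h\mapsto\langle hx,y\rangle$. Recall that an ideal of $H^\infty$ is weak-$*$ dense unless it lies in $\theta H^\infty$ for a nonconstant inner $\theta$. We fix a countable dense set $\Lambda\subset\D$.

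We use three known facts. For the first two see \cite{BCFP} and \cite[Chapter VI]{BFP}; for the third see \cite[Chapter III]{NF} and \cite[Chapter III]{Be}.
\begin{enumerate}
\item[(F1)] For a $C_{00}$ contraction, if $x_n\to0$ weakly, then $\|x_n\otimes y\|+\|y\otimes x_n\|\to0$ for every $y$.
\item[(F2)] For a $C_{00}$ contraction with isometric $H^\infty$ calculus, every system $x_i\otimes y_j=\ell_{ij}$ $(i,j\ge1)$ with $\ell_{ij}\in\cP$ has a solution.
\item[(F3)] A $C_0$ operator $A$ on a space of dimension greater than one has a nontrivial invariant subspace. If $A$ is cyclic, its invariant subspaces are the spaces $\overline{\Ran}\,k(A)$, with $k$ an inner divisor of the minimal function. Hence, if $0\ne h\in H^\infty$ and $[hx]\subset L\subset[x]$, then $L=[kx]$ with $k$ inner.
\end{enumerate}

Put $N_\lambda=(T-\lambda)N$ and $N(\lambda)=N/N_\lambda$. By semi-Fredholm theory $\dim N(\lambda)$ does not depend on $\lambda\in\D$. It is called the \emph{index} of $N$, and it is positive when $N\ne0$. If $\cE=N\ominus N_{\lambda_0}$, the operator $(x,e)\mapsto(T-\lambda)x+e$ from $N\oplus\cE$ to $N$ is invertible for $\lambda$ near $\lambda_0$. This identifies $N(\lambda)$ with $\cE$ and makes $N(\cdot)$ a holomorphic Hilbert bundle.

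Each $f\in N$ is determined by its holomorphic section $\lambda\mapsto f+N_\lambda$, and the section of $hf$ is $h$ times that of $f$. An inclusion $L\subset N$ induces a holomorphic bundle map, which need not be injective. We therefore say that an identity holds \emph{over $N$} when it holds between sections of $N(\cdot)$. We shall also use the elementary identity
\begin{equation}\label{finite}
N_{\lambda_1}\cap\dots\cap N_{\lambda_s}=(T-\lambda_1)\cdots(T-\lambda_s)N\qquad(\lambda_i\text{ distinct}).
\end{equation}
If $\dim N/M=1$, then $T$ acts on $N/M$ as a scalar $\lambda\in\D$, the \emph{type} of $N/M$.

\begin{definition}
A subspace $L\subset P$ is \emph{thin in $P$} if the compression of $T$ to $P\ominus L$ has isometric $H^\infty$ calculus. \emph{Thin} means thin in $H$, and a vector $f$ is thin if $[f]$ is.
\end{definition}

Thinness persists when $L$ is decreased or $P$ is increased. By part (1) below, $0$ is thin in every $P\neq0$.

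\begin{lemma}\label{L:thin}
Let $L\subset P$.
\begin{enumerate}
\item $L$ is thin in $P$ if and only if every $\lambda\in\D$ is the type of a one-dimensional subquotient of $P/L$. It suffices that for each $\lambda\in\Lambda$ there be $x\in P$ and $y\perp L$ with $x\otimes y=\ev_\lambda$.
\item If $L$ is thin in $P$, there is $N\supset L$, thin in $P$, such that $N\ominus(L\vee N_\lambda)$ is infinite-dimensional for all $\lambda\in\Lambda$.
\item If $L$ is thin in $P$ and $\ell\in\cP$, there are weakly null sequences $x_k,z_k$ in $P\ominus L$ with $\|x_k\|\le1$, $\|z_k\|\le\|\ell\|$ and $x_k\otimes z_k\to\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a vector $y$ defines a one-dimensional quotient of $(L\vee[x])/L$ of type $\lambda$. Any subquotient of type $\lambda$ shows that $h$ has norm at least $|h(\lambda)|$ on $P/L$. The converse follows from (F2).

(2) Let each point of $\Lambda$ occur infinitely often in each of the sequences $\lambda_{2j}$ and $\lambda_{2j+1}$. Solve $x_i\otimes y_j=\delta_{ij}\ev_{\lambda_j}$ in $P\ominus L$ and put $N=L\vee[x_2,x_4,\dots]$. The odd indices show that $N$ is thin in $P$. The $y_{2j}$ with $\lambda_{2j}=\lambda$ give independent functionals on $N$ vanishing on $L\vee N_\lambda$.

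(3) Let $\{b_{\lambda,k}\}_k$ be orthonormal in $N\ominus(L\vee N_\lambda)$, so that $b_{\lambda,k}\otimes b_{\lambda,k}=\ev_\lambda$. For a finite sum $\ell=\sum c_i^2\ev_{\lambda_i}$ with $\lambda_i\in\Lambda$ and $\sum|c_i|^2<1$, take the vectors $\sum c_ib_{\lambda_i,k_i}$ and $\sum\bar c_ib_{\lambda_i,k_i}$. By (F1) the cross terms are negligible when $k_1,k_2,\dots$ are chosen successively large. These sums $\ell$ are dense in the unit ball of $\cP$, so a diagonal argument and scaling finish the proof.
\end{proof}

A \emph{requirement in $P$} consists of a subspace $L$ thin in $P$, a vector $a\in H$, a weakly null sequence $b_n\in L$ and a norm null sequence $\ell_n\in\cP$. We say that we require $(b_n,\ell_n)$ relative to $L$. A single pair $(b,\ell)$ is included by following it with zeros. Unless otherwise stated, $P=H$ and $a=0$.

\begin{proposition}\label{P:generic}
Given countably many requirements in $P$, there are $w\in P$ and an infinite set $J$ of positive integers such that, for each requirement, some vectors $y_n\in P\ominus L$ satisfy
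$$
(a+w)\otimes(b_n+y_n)=\ell_n\quad\text{for all }n,\qquad \lim_{n\in J}\|y_n\|=0 .
$$
\end{proposition}

\begin{proof}
Let $(j,n)$ denote the $n$th equation of the $j$th requirement. Start with all unknowns equal to zero. The error of an equation is its right side minus its left side.

Given one equation, with error $\ell$, and given $t>0$, take $x_k,z_k$ from Lemma \ref{L:thin}(3). Add $tx_k$ to $w$, and add $t^{-1}z_k$ to the vector $y$ of this equation. By (F1), for large $k$ this move makes the error as small as we wish, and changes finitely many other errors as little as we wish.

At stage $m$ use (F1) to choose $n_m>\max(m,n_{m-1})$ so that the so far untreated equations $(j,n_m)$, $j\le m$, have errors of norm below $4^{-m}$. Perform the move, with $t=2^{-m}$, once on each equation $(j,n)$ with $j\le m$ and $n\in\{1,\dots,m,n_1,\dots,n_m\}$. Do this so accurately that all their errors end below $4^{-m-1}$, and that none changes by more than $4^{-m}$ before its turn.

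During stage $m$ the vector $w$ moves by at most $2m^22^{-m}$. The vector $y$ of an equation treated earlier, or of an equation $(j,n_m)$, moves by at most $2^{1-m}$. Thus all unknowns converge, and the limits solve the equations. For $j\le m$ the vector belonging to $(j,n_m)$ has norm at most $2^{2-m}$. Take $J=\{n_m\}$.
\end{proof}

\begin{corollary}\label{C:generic}
Let $L$ be thin in $P$, let $a\in H$ and write $x=a+w$. Each of the following properties is ensured by countably many requirements in $P$.
\begin{enumerate}
\item[(G1)] $L\vee[x]$ is thin in $P\vee[a]$.
\item[(G2)] $(K\vee[x])\cap L=K$, for a prescribed $K\subset L$.
\item[(G3)] If $L$ has finite index $s$, then $L\vee[x]$ has index $s+1$.
\item[(G4)] For a prescribed inner function $\theta$, the vector $x$ is \emph{$\theta$-faithful modulo $L$}: if $h\in H^\infty$, $m\ge1$ and $hx\in L\vee[\theta^mx]$, then $h\in\theta^mH^\infty$.
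\end{enumerate}
Thus countably many such properties can be achieved with one $w\in P$.
\end{corollary}

\begin{proof}
For (G1) take $N$ from Lemma \ref{L:thin}(2) and unit vectors $b_\lambda\in N\ominus(L\vee N_\lambda)$, $\lambda\in\Lambda$. Require $(b_\lambda,0)$ relative to $N$. Then $b_\lambda+y\perp L\vee[x]$ and $b_\lambda\otimes(b_\lambda+y)=\ev_\lambda$.

The remaining requirements are relative to $L$. For (G2) require $(b,0)$ for a dense sequence of $b\in L\ominus K$. For (G3) require $(0,\ev_0)$, and $(b,0)$ for $b$ in a basis of $L\ominus TL$. This gives $s+1$ independent functionals on the fiber of $L\vee[x]$ at $0$, which is spanned by the images of $L(0)$ and $x$. For (G4) require $(0,\ell)$ for dense sequences of $\ell$ in the preannihilators $(\theta^mH^\infty)_\perp$.
\end{proof}

In particular, writing $f=(f+w)-w$ with $w\in[f]$, we see that
\begin{equation}\label{split}
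\text{each }f\ne0\text{ is a sum }f_1+f_2\text{ with }f_i\neq0\text{ and }[f_i]\text{ thin in }[f].
\end{equation}

\section{Lattice isomorphisms and holomorphic bundle maps}

Let $T'$ be a second shift of Bergman type, on $H'$, and let $\Phi\colon\Lat T\to\Lat T'$ be a lattice isomorphism. We write $N'=\Phi(N)$ and $\Psi=\Phi^{-1}$. Both maps preserve arbitrary intersections and closed spans. Since two-element intervals need not be one-dimensional, the first task is to recognize codimension one.

\begin{lemma}\label{L:codim}
Let $M\subsetneq N$. Then $\dim N/M=1$ if and only if, for every $L\subset N$, no invariant subspace lies strictly between $L\cap M$ and $L$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that the condition holds and $\dim N/M>1$. Then $N/M$ has no nontrivial invariant subspace, and $M\ne0$ because $0\ne TN\ne N$. Fix $x\in N\setminus M$. By (F3), $hx\notin M$ for $0\ne h\in H^\infty$. Hence the functionals $x\otimes y$, $y\in N\ominus M$, are dense in $\cP$. Choose $z_n\in N\ominus M$ with $\ell_n=\ev_0-x\otimes z_n\to0$.

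Proposition \ref{P:generic}, with $P=M$, $L=0$ and $a=x$, gives $f\in x+M$ and vectors $y_n$, tending to zero along $J$, with $f\otimes(y_n+z_n)=\ev_0$. On $[f]$ all the vectors $y_n+z_n$ represent the same functional, whose kernel is $T[f]$. Its value at $g\in[f]\cap M$ is $\langle g,y_n\rangle$, and so is zero. Thus $[f]\cap M\subset T[f]\subsetneq[f]$. The condition now forces $Tf\in M$. Then $Tx\in M$, a contradiction.
\end{proof}

\begin{lemma}\label{L:symbol}
There is a bijection $\phi$ of $\D$ such that $\Phi$ takes one-dimensional quotients of type $\lambda$ to one-dimensional quotients of type $\phi(\lambda)$. Consequently $\Phi(N_\lambda)=N'_{\phi(\lambda)}$, and $\Phi$ preserves index and thinness.
\end{lemma}

\begin{proof}
By Lemma \ref{L:codim}, $\Phi$ and $\Psi$ preserve codimension one. Two distinct subspaces $M_1,M_2$ of codimension one in $N$ give the same type exactly when the interval from $M_1\cap M_2$ to $N$ is infinite. So each $N\ne0$ has its own bijection $\phi_N$.

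If $L\subset N$ and $L\not\subset N_\lambda$, choose $N/M$ of type $\lambda$ with $L\not\subset M$. Then $L/(L\cap M)\cong N/M$, and likewise in $H'$. Hence $\phi_L(\lambda)=\phi_N(\lambda)$.

Given nonzero $N$ and $P$, use \eqref{split} to find thin $f\in N\setminus N_\lambda$ and $g\in P\setminus P_\lambda$. By (G3) there is $w$ such that $[f,w]$ and $[g,w]$ have index two. The preceding observation, applied along
$$
N\supset[f]\subset[f,w]\supset[w]\subset[g,w]\supset[g]\subset P,
$$
gives $\phi_N(\lambda)=\phi_P(\lambda)$. Finally, $N_\lambda$ is the intersection of all $M$ with $N/M$ of type $\lambda$, and the index is the length of the interval from $N_\lambda$ to $N$. Thinness is characterized by Lemma \ref{L:thin}(1).
\end{proof}

We call $\phi$ the \emph{symbol} of $\Phi$. By the lemma, $\Phi$ induces an isomorphism between the lattices of all closed subspaces of $N(\lambda)$ and of $N'(\phi(\lambda))$. Subspaces matched in this way will be called \emph{corresponding}.

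For $f\ne0$ let $E_f$ be the line bundle $[f]'(\cdot)$. If $f\in N$, the image of $E_f$ in $N'(\phi(\lambda))$ corresponds to the span of $f+N_\lambda$, since $\Phi([f]\vee N_\lambda)=[f]'\vee N'_{\phi(\lambda)}$.

\begin{lemma}\label{L:xi}
There are nowhere vanishing holomorphic sections $\xi_f$ of $E_f$, for thin $f\ne0$, such that, with $\xi_0=0$,
\begin{equation}\label{add}
\xi_{f+g}=\xi_f+\xi_g\quad\text{over }[f,g]'\quad\text{whenever }[f,g]\text{ is thin}.
\end{equation}
\end{lemma}

\begin{proof}
Call $\{f_1,\dots,f_s\}$ \emph{independent} if $[f_1,\dots,f_s]$ is thin and has index $s$. The $f_i$ then give a basis of every fiber of this subspace. By (G1) and (G3), finitely many independent sets can all be enlarged by one common vector.

If $\{f,g\}$ is independent, the bundle of $[f,g]'$ is $E_f\oplus E_g$, and $E_{f+g}$ is the graph of a holomorphic isomorphism $\tau_{gf}\colon E_f\to E_g$. Clearly $\tau_{fg}=\tau_{gf}^{-1}$. Let $\{f,g,w\}$ be independent, and let $\xi+\eta+\zeta\in E_f\oplus E_g\oplus E_w$ be a nonzero vector of $E_{f+g+w}$. From $E_{f+g+w}\subset E_{f+g}\oplus E_w$ we get $\eta=\tau_{gf}\xi$. In the same way $\zeta=\tau_{wf}\xi$ and $\eta=\tau_{gw}\zeta$. Hence
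$$
\tau_{gf}=\tau_{gw}\tau_{wf}.
$$
The graph whose edges are the independent pairs is connected. The product of the $\tau$'s around a closed path is the identity, as one sees by enlarging all its edges by a common $w$. Starting from a trivialization of one $E_f$, we therefore obtain sections with $\xi_g=\tau_{gf}\xi_f$ for every independent pair.

If $\{f,g\}$ is independent, enlarge it by $w$. Both $\xi_f+\xi_g+\xi_w$ and $\xi_{f+g}+\xi_w$ are sections of $E_{f+g+w}$, and they have the same $E_w$ component. This gives \eqref{add} for independent pairs.

In general let $L=[f,g]$ be thin. Choose $w_1,w_2$ so that $R=L\vee[w_1,w_2]$ is thin and has index greater by two. Each of the pairs
$$
\{f,w_1\},\quad\{g,w_2\},\quad\{w_1,w_2\},\quad\{f+w_1,g+w_2\},\quad\{f+g,w_1+w_2\}
$$
is independent or contains $0$. Expanding $\xi_{f+g+w_1+w_2}$ in two ways gives \eqref{add} over $R'$. The maps $L(\lambda)\to R(\lambda)$ are injective, that is, $L\cap R_\lambda=L_\lambda$. This relation is preserved by $\Phi$, so \eqref{add} holds over $L'$.
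\end{proof}

\begin{proposition}\label{P:bundle}
The symbol $\phi$ belongs to $\Isom\D$. If $T$ is replaced by $T^\phi$, the symbol becomes the identity, and there are holomorphic bundle isomorphisms
$$
X_{N,\lambda}\colon N(\lambda)\to N'(\lambda)\qquad(0\ne N\in\Lat T)
$$
which commute with the maps induced by inclusions.
\end{proposition}

\begin{proof}
For $f\in N$ define a holomorphic section over $N'$ by
$$
X_Nf=\xi_{f+w}-\xi_w,\qquad\text{where }[w]\text{ and }[f+w]\text{ are thin in }N .
$$
Given two choices $w_1,w_2$, (G1) provides $w\in N$ with $[w_i,w-w_i]$ and $[f+w_i,w-w_i]$ thin in $N$ for $i=1,2$. By \eqref{add}, $w_i$ and $w$ give the same section, so $X_N$ is well defined. Choosing $w$ with $[w]$, $[g+w]$ and $[f+g+w]$ thin in $N$ shows that $X_N$ is additive. Clearly $X_Lf=X_Nf$ over $N'$ when $f\in L\subset N$. For thin $f$, \eqref{add} gives $X_{[f]}f=\xi_f$.

In particular $X_Nf$ takes values in the image of $E_f$, so it vanishes at $\phi(\lambda)$ if $f\in N_\lambda$. We obtain additive maps $X_{N,\lambda}\colon N(\lambda)\to N'(\phi(\lambda))$ sending each line into the corresponding line. They are injective, because every coset $f+N_\lambda$ contains a thin vector, by (G1) with $P=N_\lambda$.

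For $c\in\C$ and thin $f\ne0$ write $X_{[f]}(cf)=\sigma_{c,f}\,\xi_f$, with $\sigma_{c,f}$ holomorphic. Additivity gives $\sigma_{c,f}=\sigma_{c,f+g}=\sigma_{c,g}$ for independent pairs. So $\sigma_{c,f}=\sigma_c$ does not depend on $f$, and
$$
X_{N,\lambda}(cx)=\sigma_c(\phi(\lambda))\,X_{N,\lambda}x\qquad\text{for all }N,\ \lambda,\ x\in N(\lambda).
$$
Take $N$ of infinite index, which exists by Lemma \ref{L:thin}(2). Every isomorphism between the lattices of closed subspaces of two infinite-dimensional complex Hilbert spaces is induced by a bounded linear or conjugate-linear bijection \cite{FL}. If $Y$ is this bijection for $N(\lambda)$, then $Y^{-1}X_{N,\lambda}$ is additive and preserves every line, so it is a nonzero scalar. Thus at each point either $\sigma_c=c$ for all $c$, or $\sigma_c=\bar c$ for all $c$. By continuity of $\sigma_i$, the same alternative holds throughout $\D$.

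For thin $f\neq0$, the holomorphic section $X_{[f]}(Tf)$ accordingly equals $\phi^{-1}\cdot\xi_f$ or $\overline{\phi^{-1}}\cdot\xi_f$. Hence $\phi$ is conformal in the first case and anticonformal in the second.

Since $(T^\phi-\phi(\lambda))N=N_\lambda$, replacing $T$ by $T^\phi$ makes the symbol the identity and all $X_{N,\lambda}$ linear. Each $X_{N,\lambda}$ then maps every closed subspace onto the corresponding one. It is thus a bijection under which closed hyperplanes have closed preimages, so it is bounded. In the local trivializations of Section 2, $X_{N,\lambda}e$ is holomorphic in $\lambda$ for each $e\in\cE$. Hence $X_{N,\lambda}$ and its inverse are holomorphic.
\end{proof}

\section{Growth constraints and bounded denominators}

We assume from now until Theorem \ref{T:main} that the symbol is the identity. The roles of $(\Phi,X)$ and $(\Psi,X^{-1})$ are then symmetric. We are still free to multiply all $X_N$ by one zero-free function in $\Hol=\Hol(\D)$. Let $\cN$ denote the field of quotients of $H^\infty$, and $\cN^+$ the Smirnov class.

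We write $uX_Nf\in N'$ if $uX_Nf$ is the section of a vector of $N'$, and we use the same symbol for that vector. For nonzero $f\in H$ and $g\in H'$ put
$$
\cF_f=\{u\in\Hol:\ uX_{[f]}f\in[f]'\},\qquad
\cG_g=\{v\in\Hol:\ vX_{\Psi[g]}^{-1}g\in\Psi[g]\}.
$$
The map $u\mapsto uXf$ identifies $\cF_f$ with $[f]'$. Thus $\cF_f$ is a Hilbert space with bounded point evaluations and an $H^\infty$-module. It has no common zeros. If $u\in\cF_f$ vanishes at $\lambda$, then $uXf\in[f]'_\lambda$, so $u/(z-\lambda)\in\cF_f$.

For $N$ of infinite index, let $\rho_N(\lambda)$ and $\rho'_N(\lambda)$ be the essential norms of $X_{N,\lambda}$ and of its inverse. Set
$$
\cU_N=\{u\in\Hol:\ \sup|u|\rho_N<\infty\},\qquad \cV_N=\{v\in\Hol:\ \sup|v|\rho'_N<\infty\}.
$$
Since $\rho_N\rho'_N\ge1$, we have
\begin{equation}\label{UV}
\cU_N\cdot\cV_N\subset H^\infty .
\end{equation}

\begin{lemma}\label{L:baire}
Let $N$ have infinite index, and let $\cK_1,\cK_2,\dots$ be closed convex subsets of $\Hol$. Suppose that for every nonzero $f\in N$ there is $u\in\bigcup\cK_j$ with $uX_Nf\in N'$. Then for all $f$ in some open ball of $N$ such a $u$ can be chosen in $\cU_N$.
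\end{lemma}

\begin{proof}
We drop the subscript $N$, and begin with a compactness property. Suppose $f_k\to f\ne0$ weakly and $g_k=u_kXf_k\to g$ weakly. Near any point of $\D$ choose, in a local trivialization, a functional $\eta$ with $\eta(Xf)\not\equiv0$. Then $u_k=\eta(g_k)/\eta(Xf_k)$ converges uniformly on small circles about the point, and hence inside them. So $u_k\to u$ in $\Hol$, and $g=uXf$.

It follows that the set of $f\ne0$ for which some $u\in\cK_j$ has $\|uXf\|_{N'}\le n$ is closed in $N\setminus\{0\}$. By Baire's theorem one of these sets contains an open ball $B$. Fix $f\in B$ and $r>0$ such that $B$ contains the ball of radius $2r$ about $f$. The set
$$
\cK=\{u\in\cK_j:\ uXf\in N',\ \|uXf\|\le n\}
$$
is convex and compact.

Fix $\lambda_1,\dots,\lambda_s\in\D$ and $t_i\ge0$ with $\sum t_i=1$. Identify the fibers with orthogonal complements. There are weakly null sequences of unit vectors $e_{i,k}\in N(\lambda_i)$ and $y_{i,k}\in N'(\lambda_i)$ such that $\langle X_{\lambda_i}e_{i,k},y_{i,k}\rangle\to\rho(\lambda_i)$. Passing to subsequences successively for $i=2,\dots,s$, we may assume that for $i\ne l$
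$$
\langle e_{i,k},e_{l,k}\rangle\to0,\qquad\langle y_{i,k},y_{l,k}\rangle\to0,\qquad\langle(Xe_{l,k})(\lambda_i),y_{i,k}\rangle\to0 .
$$
For large $k$ the vector $f_k=f+r\sum\sqrt{t_i}\,e_{i,k}$ lies in $B$. Choose $u_k\in\cK_j$ such that $g_k=u_kXf_k$ has norm at most $n$. Along a subsequence $u_k\to u\in\cK$, and
$$
\langle g_k,y_{i,k}\rangle=u_k(\lambda_i)\langle(Xf_k)(\lambda_i),y_{i,k}\rangle\to r\sqrt{t_i}\,\rho(\lambda_i)u(\lambda_i).
$$
Bessel's inequality gives $\sum t_i\rho(\lambda_i)^2|u(\lambda_i)|^2\le n^2/r^2$.

This sum is linear in $t$ and convex in $u$. By the minimax theorem a single $u\in\cK$ satisfies $\rho|u|\le n/r$ at all the $\lambda_i$. By compactness of $\cK$, some $u\in\cK$ does so on all of $\D$.
\end{proof}

\begin{corollary}\label{C:denom}
If $N$ has infinite index, then $\cU_N$ has no common zeros, and for every $f\in N$ there is a nonzero $u\in\cU_N$ with $uX_Nf\in N'$.
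\end{corollary}

\begin{proof}
Since $\cF_f$ has no common zeros, the lemma applies to the single set $\{u:u(\lambda)=1\}$ for any $\lambda$. This proves the first assertion, and the second for all $f$ in a ball. By symmetry there is a nonzero $v\in\cV_N$. If $u_1$ serves for $f_1$ and $u_2$ for $f_2$, then $u_1u_2v$ serves for both, by \eqref{UV}. So the vectors in question form a linear manifold with nonempty interior.
\end{proof}

\begin{lemma}\label{L:compare}
Let $N_1,N_2$ be thin subspaces of infinite index, and let $0\ne u_i\in\cU_{N_i}$. Then $u_1/u_2\in\cN$.
\end{lemma}

\begin{proof}
Call a finite linear combination of evaluations a \emph{finite} functional; it acts on all of $\Hol$. Suppose $u_1/u_2\notin\cN$. Then $u_1h_1+u_2h_2=0$ has no nonzero bounded solution. So the pairs $(\kappa(u_1\,\cdot),\kappa(u_2\,\cdot))$ with $\kappa$ finite are dense in $\cP\oplus\cP$. For $\lambda\in\Lambda$ choose finite $\kappa_{\lambda,n}$ such that
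$$
\ell^1_{\lambda,n}=\kappa_{\lambda,n}(u_2\,\cdot)\to0,\qquad \ell^2_{\lambda,n}=\kappa_{\lambda,n}(u_1\,\cdot)-\ev_\lambda\to0\qquad\text{in }\cP .
$$
Choose also orthonormal sequences $b^i_{\lambda,n}$ in $N_i'\ominus(N_i')_\lambda$. Let $w'\in H'$ be a nonzero vector meeting the requirements $(0,\ell^i_{\lambda,n})$ and $(b^i_{\lambda,n},0)$ relative to $N_i'$, for $i=1,2$ and $\lambda\in\Lambda$. Put $R_i'=N_i'\vee[w']$ and $R_i=\Psi(R_i')$.

The requirements of the second kind give functionals $b^i_{\lambda,n}+y_n$ on $R_i'(\lambda)$. They equal $1$ at $b^i_{\lambda,n}$, and their norms are at most $1+\|y_n\|$. So the natural map $N_i'(\lambda)\to R_i'(\lambda)$ has essential norm $1$, and $R_i$ has infinite index. This map is the composite of $X_{N_i,\lambda}^{-1}$, a contraction, and $X_{R_i,\lambda}$. Thus $\rho_{R_i}\rho'_{N_i}\ge1$ on $\Lambda$, and $\cU_{R_i}\cV_{N_i}\subset H^\infty$. With \eqref{UV} this gives $\cU_{R_i}\subset u_i\cN$.

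Take $0\ne e\in\Psi[w']$, so that $Xe=vw'$ over $[w']$ with $0\ne v\in\Hol$. Corollary \ref{C:denom}, applied to $e\in R_i$, gives nonzero holomorphic functions $k_i\in vu_i\cN$ such that $k_iw'$ is, over $R_i'$, the section of a vector. Choose nonzero $a_1,a_2\in H^\infty$ with
\begin{equation}\label{cross}
u_2a_1k_1=u_1a_2k_2 ,
\end{equation}
and let $g_i\in R_i'$ have section $a_ik_iw'$.

Let $y_n\perp N_i'$ now be the vectors with $w'\otimes y_n=\ell^i_{\lambda,n}$. By \eqref{finite}, the value $\langle g,y_n\rangle$ for $g\in R'_i$ depends only on the section of $g$ at the points supporting $\ell^i_{\lambda,n}$. Interpolating $a_ik_i$ there by a polynomial, we get
$$
\ell^i_{\lambda,n}(a_ik_i)=\langle g_i,y_n\rangle\to0\qquad(n\in J).
$$
Applying $\kappa_{\lambda,n}$ to \eqref{cross} now yields $(a_2k_2)(\lambda)=0$ for all $\lambda\in\Lambda$. This is impossible.
\end{proof}

\begin{proposition}\label{P:normal}
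Fix a thin subspace $N_*$ of infinite index. After multiplying $X$ by a zero-free holomorphic function, we have
\begin{equation}\label{smirnov}
\cU_{N_*}\subset\cN^+,\qquad\cV_{N_*}\subset\cN^+,
\end{equation}
and, for all nonzero $f\in H$ and $g\in H'$,
\begin{equation}\label{nonzero}
\cF_f\cap H^\infty\ne0,\qquad\cG_g\cap H^\infty\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $0\ne v_0\in\cV_{N_*}$, and let $\vartheta$ be the greatest common inner divisor of $v_0\cU_{N_*}\subset H^\infty$. As $\cU_{N_*}$ has no common zeros, $s=\vartheta/v_0$ is holomorphic and zero-free. Replace $X$ by $sX$. The new $\cU_{N_*}$ lies in $H^\infty$ and has no nonconstant common inner divisor. Then \eqref{UV} gives \eqref{smirnov}.

Split $f=f_1+f_2$ as in \eqref{split}. By Lemma \ref{L:thin}(2), $f_i$ lies in a thin subspace $N_i\subset[f]$ of infinite index. By Corollary \ref{C:denom} and Lemma \ref{L:compare}, there are nonzero $h_i\in H^\infty$ with $h_iX_{N_i}f_i\in N_i'$. Then $h_1h_2\in\cF_f$. The argument for $g$ is symmetric.
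\end{proof}

\section{Singular inner factors and the isomorphism theorem}

The ideals in \eqref{nonzero} have no common zeros, since zeros can be divided out. We must show that they have no common singular factors either.

Fix a nonconstant singular inner function $\theta$ with measure $\mu$. For $0\ne h\in H^\infty$, let $\ord h$ be the Radon--Nikodym derivative, with respect to $\mu$, of the $\mu$-absolutely continuous part of the singular measure of $h$. Inequalities between orders are understood $\mu$-almost everywhere. Write $h\wedge k$ for the greatest common inner divisor. Orders add under products, $\ord(h\wedge k)=\min(\ord h,\ord k)$, and $\theta^m$ divides $h$ exactly when $\ord h\ge m$.

If $x$ is $\theta$-faithful modulo $L$, then for nonzero $h,k\in H^\infty$
\begin{equation}\label{faithful}
hx\in L\vee[kx]\quad\Longrightarrow\quad\ord h\ge\ord k .
\end{equation}
Indeed, multiplication by $\theta^m/(\theta^m\wedge k)$ gives $\ord h\ge\min(m,\ord k)$ for all $m$.

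The next lemma uses only \eqref{nonzero} and not \eqref{smirnov}. It therefore remains valid with $\theta X$ in place of $X$.

\begin{lemma}\label{L:loss}
Let $f\ne0$ be thin, and suppose that $\cF_f\cap H^\infty\subset\theta H^\infty$. There are countably many requirements in $H'$ with the following property. If $w'\ne0$ meets them, $0\ne v\in\cG_{w'}\cap H^\infty$ and $e=vX^{-1}w'\in\Psi[w']$, then
$$
[e]'=[kw'],\qquad\text{where }k\text{ is inner and }\ord k\ge\ord v+1 .
$$
\end{lemma}

\begin{proof}
Let $\ell$ run through a dense sequence in $(\theta H^\infty)_\perp$. Consider the pairs $(\kappa,\kappa)\in\cP\oplus\cF_f^*$ with $\kappa$ finite. Their annihilator consists of the pairs $(h,-h)$ with $h\in\cF_f\cap H^\infty$, and these annihilate $(\ell,0)$. Hence there are finite functionals $\ell_n$ with $\ell_n\to\ell$ in $\cP$ and $\ell_n\to0$ in $\cF_f^*$. The latter means that
$$
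\ell_n(u)=\langle uXf,b_n\rangle\quad(u\in\cF_f),\qquad b_n\in[f]',\quad\|b_n\|\to0 .
$$
For each $m$ the map $\kappa\mapsto\kappa(\theta^m\,\cdot)$ takes $\cP$ onto $\cP$, because its adjoint is isometric. So there are $\tilde\ell_n\to\tilde\ell$ in $\cP$ with $\tilde\ell_n(\theta^m\,\cdot)=\ell_n$ and $\tilde\ell(\theta^m\,\cdot)=\ell$.

For all $\ell$ and $m$ we require $(b_n,0)$, $(0,\tilde\ell)$ and $(0,\tilde\ell_n-\tilde\ell)$ relative to $[f]'$. For fixed $\ell$ and $m$ this yields vectors $c_n\in b_n+([f]')^\perp$ and $y_n,y\perp[f]'$ such that
$$
w'\otimes c_n=0,\qquad w'\otimes y_n=\tilde\ell_n,\qquad w'\otimes y=\tilde\ell,
$$
and $c_n\to0$, $y_n\to y$ along $J$.

Let $e$ be as in the statement. By \eqref{nonzero}, the subspace $[e]'\subset[w']$ contains $hXe=hvw'$ for some $0\ne h\in H^\infty$. So $[e]'=[kw']$ with $k$ inner, by (F3). Over $[e]'$ we have $kw'=u_0Xe$ with $u_0$ zero-free, and comparison over $[w']$ gives $u_0=k/v$. Put
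$$
a=\frac{k}{k\wedge v},\qquad b=\frac{v}{k\wedge v},\qquad k_m=\frac{k}{k\wedge\theta^m},\qquad d=\frac{\theta^m}{k\wedge\theta^m},
$$
so that $u_0=a/b$ and $dk=\theta^mk_m$.

Consider two functionals on $R'=[f]'\vee[e]'$. The first, $g\mapsto\langle g,c_n\rangle$, vanishes on $[e]'$ and sends $uXf$ to $\ell_n(u)$. The second, $g\mapsto\langle adg,y_n\rangle$, vanishes on $[f]'$ and sends $qkw'$ to $\ell_n(ak_mq)$ for polynomials $q$. By \eqref{finite}, both depend only on the section of $g$ over $R'$ at the points supporting $\ell_n$.

Any $g\in[f+e]'$ has section $uXf+uXe$ over $R'$, for some $u\in\Hol$. At the finitely many points concerned, interpolate $u$ by an element of $\cF_f$ and $u/u_0$ by a polynomial. We obtain
$$
\langle g,c_n\rangle=\ell_n(u),\qquad\langle adg,y_n\rangle=\ell_n(ak_mu/u_0)=\ell_n(bk_mu).
$$
Applying the first formula to $bk_mg$, we find $\langle adg,y_n\rangle=\langle bk_mg,c_n\rangle$. In the limit along $J$ this gives $\langle adg,y\rangle=0$.

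The last equality also holds for $g\in[f]'$, and hence on $[f+e]'\vee[f]'=R'$. Taking $g=kw'$ gives $\ell(ak_m)=0$. Since $\ell$ was arbitrary, $\theta$ divides $ak_m$. That is,
$$
(\ord k-\ord v)^++(\ord k-m)^+\ge1 .
$$
Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{L:gain}
Let $f$ and $\theta$ be as in Lemma \ref{L:loss}. Then for every thin $g\ne0$ in $H'$ there is $h\in H^\infty\setminus\theta H^\infty$ with $h/\theta\in\cG_g$.
\end{lemma}

\begin{proof}
Suppose instead that $(\theta\cG_g)\cap H^\infty\subset\theta H^\infty$. Then Lemma \ref{L:loss} also applies to $\Psi$, $(\theta X)^{-1}$ and $g$.

First choose $w'\in H'$ meeting the requirements of Lemma \ref{L:loss} for $f$, and in addition thin and $\theta$-faithful modulo $0$. Put $L=\Psi[w']$, a thin subspace. Next choose $w\in H$ meeting the requirements for $g$, such that $w$ is $\theta$-faithful modulo $L$ and
$$
(\Psi[\theta^mw']\vee[w])\cap L=\Psi[\theta^mw']\qquad(m\ge1).
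$$
This is possible by (G2) and (G4). Applying $\Phi$ to these identities shows that $w'$ is $\theta$-faithful modulo $[w]'$.

Take $0\ne v\in\cG_{w'}\cap H^\infty$ and put $e=vX^{-1}w'\in L$. Note that $e+w\ne0$. By \eqref{nonzero} there is a nonzero $h\in\theta H^\infty$ lying in $\cF_e\cap\cF_w\cap\cF_{e+w}$. Set
$$
g_1=hXe=hvw',\qquad g_2=hXw\in[w]',\qquad g_3=g_1+g_2\in[e+w]'.
$$
By \eqref{nonzero} and (F3), $\Psi[g_3]=[\vartheta(e+w)]$ with $\vartheta$ inner. Apply Lemma \ref{L:loss} to $\vartheta e=\vartheta vX^{-1}w'$, and its counterpart to $g_2=(h/\theta)(\theta X)w$. We get
\begin{align*}
[\vartheta e]'&=[k_1w'],&\ord k_1&\ge\ord\vartheta+\ord v+1,\\
\Psi[g_2]&=[k_2w],&\ord k_2&\ge\ord h .
\end{align*}
Since $[g_3]\subset[g_1]\vee[g_2]$ and $\Psi[g_1]\subset L$, we have
$$
\vartheta w\in L\vee\Psi[g_3]\subset L\vee[k_2w].
$$
So $\ord\vartheta\ge\ord h$ by \eqref{faithful}. On the other hand $[g_3]\subset[\vartheta e]'\vee[w]'$, so
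$$
hvw'=g_3-g_2\in[w]'\vee[k_1w'] .
$$
Now \eqref{faithful} gives $\ord h\ge\ord\vartheta+1$, a contradiction.
\end{proof}

For a nonconstant inner $\theta$ and a dense sequence $\ell_j$ in $(\theta H^\infty)_\perp$, put
\begin{equation}\label{K}
\cK_{j,n}=\{h\in H^\infty:\ \|h\|_\infty\le n,\ \ell_j(h)=1\}.
\end{equation}
These sets are convex, weak-$*$ compact and disjoint from $\theta H^\infty$. Every $h\in H^\infty\setminus\theta H^\infty$ has a scalar multiple in one of them.

\begin{proposition}\label{P:dense}
With the normalization of Proposition \ref{P:normal}, all the ideals $\cF_f\cap H^\infty$ and $\cG_g\cap H^\infty$ are weak-$*$ dense.
\end{proposition}

\begin{proof}
By symmetry we consider only $\cF_f$. A product of two weak-$*$ dense ideals is weak-$*$ dense, so by \eqref{split} we may assume that $f$ is thin. If the ideal is not dense, it lies in $\theta H^\infty$ for a nonconstant singular inner $\theta$.

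All vectors of $N_*'$ are thin. By Lemma \ref{L:gain}, the hypothesis of Lemma \ref{L:baire} therefore holds for $X^{-1}$, the subspace $N_*'$ and the sets $\theta^{-1}\cK_{j,n}$. Hence $\cV_{N_*}$ contains a function $h/\theta$ with $h\in H^\infty\setminus\theta H^\infty$. Such a function is not in $\cN^+$, contrary to \eqref{smirnov}.
\end{proof}

For the converse direction, and for the applications, we need a uniform estimate.

\begin{lemma}\label{L:uniform}
Let $Z$ be a local pseudosimilarity from $T$ to $T'$, and let $\theta$ be a nonconstant inner function. There are a weak-$*$ compact set $\cK\subset H^\infty\setminus\theta H^\infty$, a weak-$*$ dense ideal $I$, and functions $h_f\in\cK$ such that
$$
h_0h_ff\in\dom Z,\qquad\|Z(h_0h_ff)\|\le C(h_0)\|f\|\qquad(f\in H,\ h_0\in I).
$$
\end{lemma}

\begin{proof}
Consider the set of $f$ for which some $h\in\cK_{j,n}$ has $hf\in\dom Z$ and $\|Zhf\|\le n$. It is closed, because the graph of $Z$ is weakly closed. These sets cover $H$, so one of them contains a closed ball with center $f_0$ and radius $r>0$. Take $\cK=\cK_{j,n}$ and $I=\{h_0:h_0f_0\in\dom Z\}$. For $\|f\|=r$ let $h_f$ be a function which serves for $f_0+f$, and write $h_0h_ff=h_0h_f(f_0+f)-h_fh_0f_0$. The general case follows by scaling.
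\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{T:main}
Let $T$ and $T'$ be shifts of Bergman type. A map $\Phi\colon\Lat T\to\Lat T'$ is a lattice isomorphism if and only if there are $\phi\in\Isom\D$ and a local pseudosimilarity $Z$ from $T^\phi$ to $T'$ such that
\begin{equation}\label{spatial}
\Phi(M)=\overline{Z(M\cap\dom Z)}\qquad\text{for all }M\in\Lat T .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi$ be an isomorphism with symbol $\phi$. Replace $T$ by $T^\phi$ and normalize $X$ as above. Define $Zf=g$ to mean that $X_Hf=g$ over $H'$. This operator is closed and injective, and its graph is invariant.

If $0\ne f\in M$ and $h\in\cF_f\cap H^\infty$, then $hf\in\dom Z$ and $Zhf\in M'$. If $0\ne g\in M'$ and $h\in\cG_g\cap H^\infty$, then $hg\in Z(M\cap\dom Z)$. By Proposition \ref{P:dense}, $Z$ is a local pseudosimilarity. An invariant subspace which contains $hx$ for a weak-$*$ dense set of $h$ contains $x$. So the same two statements give the two inclusions in \eqref{spatial}.

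Conversely, let $Z$ be a local pseudosimilarity; we may take $\phi$ to be the identity. Let $G$ be its graph and $\pi\colon G\to H$ the first projection. It suffices to show that $L\mapsto\overline{\pi L}$ and $M\mapsto\pi^{-1}M$ are mutually inverse maps between the invariant subspaces of $G$ and of $H$. The same then holds for the second projection, and \eqref{spatial} is the resulting composite.

The equality $\overline{\pi\pi^{-1}M}=M$ follows from the density of the ideals. Suppose now that $x\in G$, $x_n\in L$ and $\pi(x_n-x)\to0$. Given a nonconstant inner $\theta$, Lemma \ref{L:uniform} provides $h_n\in\cK$ with $h_0h_n(x_n-x)\to0$ in $G$ for every $h_0\in I$. A weak-$*$ cluster point $h\in\cK$ of the $h_n$ satisfies $h_0hx\in L$ for all $h_0\in I$. Hence $hx\in L$. So the weak-$*$ closed ideal $\{h:hx\in L\}$ lies in no such $\theta H^\infty$, and $x\in L$. Thus $\pi^{-1}\overline{\pi L}=L$.
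\end{proof}

\begin{remark}
Similarity cannot replace local pseudosimilarity in the theorem. Let $\theta(z)=\exp\frac{z+1}{z-1}$ and $\omega=|\theta|^2+|1-z|^2$. The Bergman spaces satisfy $(1-z)A^2(\omega)\subset A^2\subset A^2(\omega)$, so the two shifts have isomorphic lattices.

A similarity from $A^2$ to $A^2(\omega)$ would be multiplication by a function $u$. Then $\theta u$ and $(1-z)u$ would be bounded, and hence so would $u$. But the normalized kernels of $A^2$ at $r$ tend to zero in $A^2(\omega)$ as $r\uparrow1$, a contradiction. Changing the symbol does not help, since the shift $T$ on $A^2$ is unitarily equivalent to every $T^\phi$. We do not know whether isomorphism of lattices always implies quasisimilarity of $T'$ and some $T^\phi$.
\end{remark}

\section{Weighted Hardy spaces: recovery of the weight and automorphisms}

\begin{remark}\label{R:wiener}
The last condition in \eqref{weight} holds if $\beta_{n+1}/\beta_n\to1$, since the scalar $S_\beta$ is then a compact perturbation of the unilateral shift and has no eigenvalues. It also follows from the standing hypothesis of \cite{BB} that $\sum c_jz^j=(\sum\beta_j^{-1}z^j)^{-1}$ has absolutely summable coefficients. In that case $\sum_{j\ge0} c_j\|S_\beta^{*j}f\|^2=|f(0)|^2$ by \cite[Lemma 4.1]{BB}. A weakly null sequence of unit vectors with $(S_\beta^*-\bar\lambda)f_n\to0$ would then give $\sum c_j|\lambda|^{2j}=0$, which is false. So $S_\beta-\lambda$ has closed range.
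\end{remark}

Under \eqref{weight}, the closed subspace $(S_\beta-\lambda)H^2_\beta(\cY)$ is the kernel of evaluation at $\lambda$. The bundle of the whole space is therefore $\D\times\cY$, and the section of $f$ is $f$ itself. The symbol of a composite of isomorphisms is the composite of the symbols. Rotations of the variable and conjugation of the Taylor coefficients give automorphisms whose symbols fill out $O(2)$, the stabilizer of $0$ in $\Isom\D$.

We note that a subgroup of $\Isom\D$ containing the rotations about $0$ and about a second point is transitive. Indeed, the orbit of $0$ contains a circle through $0$, and hence a disk about $0$. It then contains a hyperbolic disk of fixed radius about each of its points.

\begin{theorem}\label{T:weights}
Let $\beta$ and $\gamma$ satisfy \eqref{weight}. The following are equivalent for the shifts $S_\beta$ on $H^2_\beta(\cY)$ and $S_\gamma$ on $H^2_\gamma(\cY')$.
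\begin{enumerate}
\item $\Lat S_\beta$ and $\Lat S_\gamma$ are isomorphic as ordered sets.
\item $S_\beta$ and $S_\gamma$ are similar.
\item $\dim\cY=\dim\cY'$, and $\beta_n/\gamma_n$ is bounded above and away from zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Let $\Phi$ be an isomorphism with symbol $\phi$. The symbols of automorphisms of $\Lat S_\gamma$ include $O(2)$ and the rotations about $\phi(0)$. By the observation above, we can compose $\Phi$ with an automorphism so that its symbol is the identity.

The operator constructed in Theorem \ref{T:main} is then $Zf=Uf$, where $U(\lambda)\colon\cY\to\cY'$ is holomorphic and invertible. So the dimensions agree. Apply Lemma \ref{L:uniform} with $\theta=z$, and choose $h_0\in I$ with $h_0(0)\ne0$. We get $c,C>0$ such that for each $f$ there is $h\in H^\infty$ with
\begin{equation}\label{est}
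|h(0)|\ge c,\qquad\|Z(hf)\|\le C\|f\| .
\end{equation}
Take $f=z^ny$ with a fixed unit vector $y$, and look at the coefficient of $z^n$. This gives $c^2\|U(0)y\|^2\gamma_n\le C^2\beta_n$. The reverse inequality follows by symmetry.
\end{proof}

\begin{theorem}\label{T:aut}
Let $\beta$ satisfy \eqref{weight}, and let $S_\beta$ act on the scalar space $H^2_\beta$. Put $\Gamma=\Isom\D$ if $\inf_n\beta_{2n}/\beta_n>0$, and $\Gamma=O(2)$ otherwise. The automorphisms of $\Lat S_\beta$ are exactly the maps
$$
M\mapsto\{f\circ\varphi:\ f\in M\}\qquad\text{and}\qquad M\mapsto\{\overline{f\circ\varphi}:\ f\in M\},
$$
with $\varphi\in\Gamma$ conformal and anticonformal respectively. In particular the automorphism group is isomorphic to $\Gamma$.
\end{theorem}

\begin{proof}
We first show that an automorphism $\Phi$ whose symbol is the identity is trivial. Here $Zf=uf$ with $u$ zero-free. Since $\beta$ decreases and $\beta_n^{1/n}\to1$, there is a sequence $n_i$ with $\beta_{n_i+j}/\beta_{n_i}\to1$ for every $j$. Given a nonconstant inner $\theta$, apply Lemma \ref{L:uniform} to $f=z^{n_i}$. We get $h_i\in\cK$ such that the Taylor coefficients satisfy
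$$
\sum_j\beta_{n_i+j}\,|(h_0h_iu)_j|^2\le C(h_0)^2\beta_{n_i}.
$$
A weak-$*$ cluster point $h\notin\theta H^\infty$ of the $h_i$ then has $h_0hu\in H^2$ for all $h_0\in I$.

In particular $u=a/(\vartheta b)$, where $a,b\in H^\infty$, $b$ is outer, and $\vartheta$ is inner and coprime to $a$. If $\vartheta$ were nonconstant, we could take $\theta=\vartheta$. Then $\vartheta$ would divide $h_0h$ for all $h_0\in I$, and hence would divide $h$, a contradiction. So $u\in\cN^+$. The same holds for $1/u$, so $a$ is outer as well. Thus $[uf]=[buf]=[af]=[f]$ for $f\in\dom Z$, and \eqref{spatial} gives $\Phi(M)=M$.

Automorphisms are therefore determined by their symbols. The group of symbols contains $O(2)$. If it is larger, it is transitive, and so equals $\Isom\D$. By \cite{LLQR}, composition with any conformal automorphism of $\D$ is bounded on $H^2_\beta$ when $\beta$ is decreasing and $\inf\beta_{2n}/\beta_n>0$. It remains to derive this last condition when all symbols occur.

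Choose a conformal automorphism $\varphi$ with $|\varphi'|<1/5$ on half of the unit circle. The automorphism with symbol $\varphi^{-1}$ has $Zf=u\cdot(f\circ\varphi)$ with $u$ zero-free. As in \eqref{est}, for each $f$ there is $h\in H^\infty$ with
\begin{equation}\label{est2}
|h(0)|\ge c,\qquad\|hu\cdot(f\circ\varphi)\|\le C\|f\|.
\end{equation}
For $t>0$ put $A_n(t)=-nt-\frac12\log\beta_n$, and let $n(t)$ maximize $A_n(t)$. Let $\nu$ be normalized arc length. Every $F\in H^2_\beta$ satisfies
$$
\int\log|F(e^{-t}\zeta)|\,d\nu(\zeta)\le A_{n(t)}(t)+\log\|F\| .
$$
Put $\tau(\zeta)=-\log|\varphi(e^{-t}\zeta)|$. For small $t$ we have $\int\tau\,d\nu=t$ by Jensen's formula, and $\tau\le t/4$ on half of the circle.

Let $n=n(t)$ and $m=n(t/2)$, and suppose $m>n$. Apply \eqref{est2} to $f=\beta_n^{-1/2}z^n+\eta\beta_m^{-1/2}z^m$ with $|\eta|=1$. Use the subharmonicity of $\log|hu|$, and then average over $\eta$. We obtain
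$$
\int\max\big(A_n(\tau),A_m(\tau)\big)\,d\nu\le A_n(t)+C_1 ,
$$
with $C_1$ independent of $t$. Since $A_n$ is affine, this says $\int(A_m(\tau)-A_n(\tau))^+d\nu\le C_1$. By the choice of $m$,
$$
A_m(\tau)-A_n(\tau)\ge(m-n)(t/2-\tau).
$$
Hence $n(t/2)-n(t)\le8C_1/t$. Summing, we get $n(t)\le C_2/t$ for $t=2^{-j}$, $j\ge0$.

Given a large integer $p$, choose such a $t$ with $C_2\le pt\le2C_2$. Then $n(t)\le p$, and so
$$
-2pt-\tfrac12\log\beta_{2p}=A_{2p}(t)\le A_{n(t)}(t)\le-\tfrac12\log\beta_p .
$$
Thus $\beta_{2p}\ge e^{-8C_2}\beta_p$, as required.
\end{proof}

The standard Bergman space $A^2_\alpha$, $\alpha>-1$, has $\beta_n\asymp(n+1)^{-\alpha-1}$. The invariant-subspace lattices of these spaces are therefore pairwise nonisomorphic, and each has automorphism group $\Isom\D$.

\end{document}
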